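\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Clifford group, parallel row reduction over GF(2), and the
counting bound on circuit depth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We decompose Clifford group operations into layers of two-qubit gates
by row reduction of binary matrices. We show that the worst-case depth
of an $n$-qubit Clifford operation, with arbitrary connectivity and
without ancillas, is $4n/\log_2n+O(n/\log^2n)$. This removes a factor
$\log\log n$ from the best known remainder and meets the counting bound
up to a constant number of bits per gate. The same accuracy is obtained
for CNOT circuits and for stabilizer states. We also show that on $N$
qubits, ancillas included, the worst-case depth is
$(4+o(1))n^2/(N\log_2N)$ whenever $n\le N=o(n^2/\log^2n)$. This
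determines the constant in the trade-off between space and depth.
\end{abstract}

\maketitle

\section{Introduction}

Clifford group operations encode and decode stabilizer codes, and they
are used in entanglement distillation and in the benchmarking of
quantum hardware. To run one, it has to be written as a circuit of one
and two-qubit gates, whose depth determines the running time. Dehaene
and De Moor \cite{DD} represented the Clifford group by binary matrices
and quadratic forms and derived two decompositions with $O(n^2)$ gates.
This was lowered to $O(n^2/\log n)$ in \cite{PMH,AG}. For circuits of
CNOT gates alone, the leading term of the gate count was found in
\cite{AHM,Chr}. Jiang {\em et al.}\ \cite{JST} showed that the
worst-case depth on $N\ge n$ qubits has order
$\max\{\log n,\,n^2/(N\log N)\}$. Recently Tamiya \cite{Tam} proved that
without ancillas it equals
\[
 \frac{4n}{\log n}\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big),
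\]
where, as everywhere below, logarithms have base $2$. That paper leaves
open the second-order term, and the leading constant with a linear
number of ancillas.

In this paper, we first reduce the relative error to $O(1/\log n)$
(Theorem~\ref{thmain}). By counting, a gate carries at most
$\log n+O(1)$ bits of the description of a Clifford operation, and our
gates carry $\log n-O(1)$ bits on average. We then find the leading
constant for every $N=o(n^2/\log^2n)$ (Theorem~\ref{thanc}).

The factor $\log\log n$ is typical of the table method, which goes back
to Lupanov \cite{Lup}. Heuristically, a table of parities must be
consulted about $\log n$ times to pay for its preparation. The gates
that consult it commute, so their order carries no information, and
this costs about $\log\log n$ bits per gate. We avoid the loss by
letting the rows of the matrix under reduction serve as tables for each
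other while they are changing (Theorem~\ref{throw}). The tools around
this construction are known. They are parallel fan-out and borrowed
qubits \cite{Bar,MN,JST}, recursive halving \cite{JST,MZ,Tam}, leftover
hashing \cite{ILL}, and packing in small random batches \cite{Rod}.
Cheap random shifts are also used in \cite{Tam}, to balance loads. The
result with ancillas rests on a pairing argument of Nechiporuk
\cite{Nec}, see also \cite{Pip}.

\section{Clifford operations and circuits in the binary picture}
\label{secbin}

In this section, we fix the circuit model, recall two normal forms, and
state the counting bound.

A {\em layer} consists of two-qubit Clifford gates on disjoint pairs of
qubits, and any pair may be used. One-qubit Clifford gates are free, and
the {\em depth} is the number of layers. The only two-qubit gates in our
circuits are CNOT and controlled-$Z$ (CZ), whereas the lower bounds
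allow all two-qubit Clifford gates. An {\em ancilla} starts and ends in
$|0\rangle$. A {\em borrowed} qubit starts in an arbitrary state and
must be left unaffected. We write $D(n,N)$ for the least depth that
suffices for every $n$-qubit Clifford operation with $N-n$ ancillas.

All matrices are over GF(2). By \cite{DD}, a Clifford operation is given
up to phase by a symplectic $2n\times2n$ matrix $C$ and a vector of
signs, and the signs can be set at will by a Pauli operation. So only
$C$ has to be realized. For invertible $R$ and symmetric $Z$, let
\[
 \Lambda(R)=\begin{bmatrix}R^{-T}&0\\0&R\end{bmatrix},\qquad
 \Delta(Z)=\begin{bmatrix}I&Z\\0&I\end{bmatrix}.
\]
The first matrix represents the linear operation
$|x\rangle\to|Rx\rangle$. The second represents a CZ gate on each pair
$i<j$ with $Z_{ij}=1$, together with one-qubit phase gates. We use the
same symbols for the operations. Conjugation by Hadamard gates on all
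qubits turns $\Delta(Z)$ into $\Delta(Z)^T$ and $\Lambda(R)$ into
$\Lambda(R^{-T})$. Moreover,
\begin{equation}
\label{eqconj}
\begin{aligned}
 \Delta(Z)\Delta(Z')&=\Delta(Z+Z'),\\
 \Lambda(R)\Delta(Z)&=\Delta(R^{-T}ZR^{-1})\Lambda(R).
\end{aligned}
\end{equation}

Normal forms of the following two kinds are known, see \cite{BM} and
\cite{NPBS}. We include a short derivation.

\begin{lemma}
\label{lemnf}
Every symplectic $C$ can be written as
\begin{align}
 C&=H\,\Delta(Z_1)^T\Lambda(R)\,\Delta(Z_2)\label{eqnf1}\\
  &=H\,\Delta(Z_3)^T\Delta(Z_4)\,\Delta(Z_5)^T\Delta(Z_6),\label{eqnf2}
\end{align}
where $H$ represents Hadamard gates on a subset of the qubits.
\end{lemma}

{\bf Proof:}
By Lemma~6 of \cite{AG}, we can choose $H$ so that the upper left block
$C_{11}$ of $HC$ is invertible. Block elimination gives
Eq.~(\ref{eqnf1}) with $R=C_{11}^{-T}$, $Z_1=C_{21}C_{11}^{-1}$ and
$Z_2=C_{11}^{-1}C_{12}$. The last two are symmetric because $HC$ is
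symplectic. Every square matrix over a field is a product of two
symmetric matrices \cite{TZ}, so we can write $I+C_{11}=Z_4Z_5$. Then
$\Delta(Z_4)\Delta(Z_5)^T$ also has upper left block $C_{11}$, and hence
equals $\Delta(Z')^T\Lambda(R)\Delta(Z'')$ for some $Z',Z''$. Solving
for $\Lambda(R)$ and substituting gives Eq.~(\ref{eqnf2}).
\hfill$\square$

The next lemma is the usual counting bound \cite{JST,Tam,Chr}. Its proof
is in the Appendix.

\begin{lemma}
\label{lemcount}
To realize each of ${\cal N}$ different operations or states with
circuits on $N$ qubits, one needs in the worst case at least
\[
 \frac{2\log{\cal N}-O(N)}{N(\log N+O(1))}\quad\mbox{and}\quad
 \frac{\log{\cal N}-O(N)}{\log N+O(1)}
\]
layers and two-qubit gates, respectively.
\end{lemma}

There are at least $2^{2n^2}$ Clifford operations, $2^{n^2-2}$ linear
operations and $2^{n(n-1)/2}$ stabilizer states. These numbers give all
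lower bounds stated below.

\section{Special operations of small depth}
\label{secspec}

In this section, we collect operations that are cheap when spare qubits
are available. Here $N$ is the number of qubits involved. The
{\em weight} of a linear form in the basis label $x$ is the number of
variables in it.

First, one bit can be added to every qubit of a set in depth
$O(\log N)$, whatever their state. Indeed, a binary tree of CNOT gates
maps the unit vector of its root to the all-one vector. We apply the
inverse of the tree, add the bit to the root, and apply the tree.

Second, consider linear forms of total weight $\omega$ in some source
qubits, and for each form a set of further qubits, these sets being
disjoint. To {\em load} the forms is to add each form to all qubits of
its set. This takes depth $O(\log N)$ with $\omega$ more borrowed qubits.
By the tree argument we may assume that each set is a single qubit. Give
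every occurrence of a variable in a form its own borrowed qubit. Let
$\Sigma$ add to each target the sum of the borrowed qubits of its form,
and let $\Phi$ add to each borrowed qubit its variable. Both are done
with trees, and the sequence $\Sigma,\Phi,\Sigma,\Phi$ loads the forms.

Third, we consider sums of products of forms.

\begin{lemma}
\label{lemprod}
Let ${\cal F}_1,{\cal F}_2$ be sets of nonzero linear forms of total
weight $\omega$. Consider the operation
$|x\rangle\to(-1)^{\sum f_1(x)f_2(x)}|x\rangle$, where the sum consists of
$E$ products with $f_1\in{\cal F}_1$ and $f_2\in{\cal F}_2$. For every
integer $d\ge1$ it can be realized

(i) in depth $d+O(\log N)$ with at most $2E/d+2\omega$ ancillas,

(ii) in depth $4d+O(\log N)$ with at most that many borrowed qubits.
\end{lemma}

{\bf Proof:}
Give a form that occurs in $e$ products $\lceil e/d\rceil$ spare qubits,
and assign at most $d$ of its products to each. This takes at most
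$2E/d+\omega$ qubits. The products become the edges of a bipartite
multigraph of degree at most $d$. By K\H{o}nig's edge coloring theorem,
the CZ gates along these edges fit in $d$ layers. For (i) we load the
forms, apply these gates, and unload. For (ii) we apply the gates four
times, with neither, one, both and the other of the two sets loaded. An
edge between qubits with initial labels $u,u'$ then contributes
\[
 uu'+(u+f_1)u'+(u+f_1)(u'+f_2)+u(u'+f_2),
\]
which equals $f_1f_2$. \hfill$\square$

We call the following special case a {\em correction}.

\begin{lemma}
\label{lemcorr}
Consider $p$ qubits, and a dictionary of linear forms in other qubits,
of total weight at most $p^{9/10}$. Suppose that each of $E$ products
multiplies one of the $p$ variables by another of them or by a form of
the dictionary. Then the corresponding operation has depth
$O(E/p+\log p)$, without any further qubits.
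\end{lemma}

{\bf Proof:}
We may assume that $p$ is large and $E\ge1$. Cut the $p$ qubits into $16$
nearly equal parts, and sort the products into $O(1)$ groups that each
involve at most two parts. For one group, $\omega\le p/8+o(p)$. With
$d=\lceil4E/p\rceil$, Lemma~\ref{lemprod}(ii) needs $3p/4+o(p)$ borrowed
qubits, and the other $14$ parts supply them. \hfill$\square$

Finally, suppose that in every product one factor depends only on a set
$Y$ of qubits and the other only on qubits outside $Y$. Take the former
as ${\cal F}_1$. The circuit of Lemma~\ref{lemprod}(ii) then has two
sides, each consisting of the sources and the borrowed qubits of one
${\cal F}_i$, with CNOT gates inside the sides and CZ gates between them.
Hadamard gates on the first side conjugate it into a circuit of CNOT
gates only. As the borrowed qubits are unaffected, this circuit realizes
the conjugate of our operation by Hadamard gates on $Y$.

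\section{Row reduction with a constant loss per gate}
\label{secrow}

In this section, we translate the synthesis of $\Delta(Z)$ into row
reduction and prove our main technical result.

Let $Z$ have nonzero entries only between two disjoint sets $X$ and $Y$
of qubits. Suppose that a circuit $V$ satisfies
$V\Delta(Z)=\Delta(Z')\Lambda(R)$, as the empty circuit does with $Z'=Z$
and $R=I$. By Eq.~(\ref{eqconj}), appending a CNOT inside $X$ or inside
$Y$ adds one row of $Z'$ to another, and likewise for the columns.
Appending a correction between $X$ and $Y$ adds its matrix to $Z'$. Once
$Z'=0$, the circuit realizes $\Lambda(R)\Delta(Z)$, where $R$ acts
separately on $X$ and $Y$.

\begin{theorem}
\label{throw}
Let $M$ be the block of $Z'$ between $p\ge2$ row qubits in one of the two
sets and $W$ column qubits in the other, and let $L=\log p$. Then $M$ can
be reduced to zero in depth
\[
 2W/L+O(W/L^2+L^2),
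\]
using CNOT gates between row qubits and corrections that change only
entries of $M$. No other qubits are used.
\end{theorem}

In other words, nearly every row takes part in an addition in every
layer, and an addition clears $L-O(1)$ entries on average.

The rest of this section is the proof. The rows are arranged in a chain
of generations, and each generation is cleared with rows of the
preceding one. A row that receives $t$ additions will be able to reach
$2^{tL-O(t)}$ different sums. This suffices to clear $tL$ entries, up to
a remainder of $O(t)$ bits that is left to a correction.

We may assume that $p$ is large. Put
\[
 k=\lfloor L\rfloor,\quad
 \gamma=\lfloor\tfrac12\log L\rfloor,\quad
 \beta=\lceil p^{1/10}\rceil,
\]
and let $T$ be the power of two with $L^2\le T<2L^2$.

{\em Generations.} Let $Q_{j-1}=(2^j-1)Q_j$ for $j=2,\ldots,\gamma$, where
$Q_\gamma$ is the largest multiple of $\beta$ for which
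$2\sum_{j=2}^\gamma2^jQ_j\le p$. For each such $j$ we set apart two
{\em generations of order $j$}. Each consists of $2^j$ {\em classes} of
$Q_j$ rows, labeled by the residues modulo $2^j$. At most
$p^{1/10+o(1)}$ rows are left over. From $2^jQ_j=Q_j+Q_{j-1}$ one finds
$p/5\le Q_1\le p/2$, and hence
\begin{equation}
\label{eqQ}
 2^{-j^2-2}\,p\le Q_j\le2^{-j(j-1)/2}\,p.
\end{equation}
In particular, $Q_j=p^{1-o(1)}$ and $Q_j\le2^k$ for all $j$.

The reduction runs in {\em periods}
$i=0,1,\ldots,\lceil2W/(Tk)\rceil$. A period has $T$ layers of row
additions, at times $s=1,\ldots,T$. Of the two generations of order $j$,
one is slow and one is fast, and they exchange roles after each period.
A slow row {\em receives} when $s$ is congruent to the label of its
class, and {\em offers} at all other times. For a fast row it is the
other way around. The {\em rate} of a generation is the fraction of
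times at which its rows receive, that is, $2^{-j}$ or $1-2^{-j}$.

Within a period, list the generations as
${\cal G}_1,\ldots,{\cal G}_g$, where $g=2\gamma-2$, by increasing rate
$\alpha_1<\cdots<\alpha_g$. At each time, a slow generation of order $j$
has $Q_j$ receiving and $Q_{j-1}$ offering rows, and for a fast one these
numbers are exchanged. Consequently, the number of offering rows of
${\cal G}_a$ equals the number of receiving rows of ${\cal G}_{a+1}$.

{\em Windows.} In period $i$, the {\em window} of ${\cal G}_a$ is the
interval of columns
\[
 J_a=\big((i-\alpha_a)Tk/2,\ (i+\alpha_a)Tk/2\big].
\]
It contains $k$ columns for each receiving time, and
$J_1\subset\cdots\subset J_g$. The leftover rows are given the window
$J_g$. Columns outside $1,\ldots,W$ are imaginary. They start at zero,
take part in all computations, and are ignored when the circuit is
built. Let $K_a$ be the part of $J_{a+1}$ to the right of $J_a$, and let
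$K_g$ be empty. For $a<g$,
\begin{equation}
\label{eqK}
 |K_a|\ge2^{-\gamma-1}Tk\ge T\log T.
\end{equation}

We will show the following. If every row vanishes to the left of its
window, then in depth $T+O(L)$ we can make every row vanish on its window
as well. The hypothesis holds for $i=0$. It is passed on to the next
period, in which a rate $\alpha$ becomes $1-\alpha$, because
$i+\alpha=(i+1)-(1-\alpha)$. It is also passed on for the leftover rows,
because $\alpha_g>1/2$. After the last period $M=0$, and the total depth
is at most
\[
 \Big(\frac{2W}{Tk}+2\Big)\big(T+O(L)\big)
 =\frac{2W}{L}+O\Big(\frac{W}{L^2}+L^2\Big).
\]
So it remains to construct one period.

{\em Offsets.} Let $m_r$ be row $r$ at the start of the period. The
period opens with a correction that adds an {\em offset} $y_r$ to row
$r$. Then come the $T$ layers, and then a final correction. We write
$v(r,s)$ for the content of row $r$ just before layer $s$.

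Let $\nu=\lceil\sqrt p\rceil$. In the Appendix we show that there are
vectors $\Gamma_r\in\mathbb{Z}_2^\nu$, one for each row and each a sum of
six unit vectors, such that any $T^2$ of them are linearly independent.
For $r\in{\cal G}_a$ with $a<g$ we take
\[
 y_r=\Gamma_r^TB_a,
\]
where $B_a$ is a matrix with $\nu$ rows, supported on the columns
$J_{a+1}\cup K_{a+1}$. All other offsets are zero. If some columns of
$B_a$ are uniformly random, then on these columns the sum of the offsets
of between $1$ and $T^2$ distinct rows of ${\cal G}_a$ is uniformly
random.

The only additions will be from offering rows of ${\cal G}_a$ to
receiving rows of ${\cal G}_{a+1}$. By induction on $a$, the vector
$v(r,s)$ with $r\in{\cal G}_a$ vanishes to the left of $J_{a+1}$.
Therefore the additions never disturb columns that have been cleared.

{\em Selections.} We choose the additions into ${\cal G}_{a+1}$ in steps
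$a=1,\ldots,g-1$. A row is either {\em served}, in which case a row is
added to it at each of its receiving times, or it gets no additions at
all. The rows added to it are its {\em donors}. A row is {\em usable} if
it is served or belongs to ${\cal G}_1$.

Consider step $a$. Let $Q$ be the number of rows of ${\cal G}_a$ that
offer at a given time, and let $t=\alpha_{a+1}T$. Fix a class of
${\cal G}_{a+1}$, with receiving times $s_1,\ldots,s_t$. A
{\em selection} $\sigma=(r_1,\ldots,r_t)$ consists of usable rows of
${\cal G}_a$ such that $r_l$ offers at time $s_l$. It is {\em good} if
the $r_l$ are distinct and no two of them have a donor in common. Its
value is
\[
 \varphi(\sigma)=\sum_{l=1}^tv(r_l,s_l)\Big|_{J_{a+1}}\in\mathbb{Z}_2^{tk}.
\]
Rows are always served by a good selection. In particular, the donors of
a served row are distinct.

At the start of step $a$ we fix $B_a$ on the columns $J_{a+1}$ and, if
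$a>1$, also $B_{a-1}$ on the columns $K_a$. After that, $\varphi$ is
determined. It is essential that these {\em new entries} have no effect
on the values used in earlier steps. This holds because $K_a$ is
disjoint from $J_2,\ldots,J_a$, and because the offsets of ${\cal G}_a$
do not enter earlier generations.

Let $\tau=T$ if $a=1$, and otherwise let $\tau=2^{j'}$, where $j'$ is the
order of ${\cal G}_a$. Given a usable row of ${\cal G}_a$ and one of its
offering times $s$, there are at most $\tau$ offering times $s'$ such
that the row gets no addition between $s$ and $s'$.

\begin{lemma}
\label{lemcoll}
The new entries can be chosen so that, for each class of
${\cal G}_{a+1}$, at most $(4\tau Q)^t$ ordered pairs of good selections
have equal values.
\end{lemma}

{\bf Proof:}
Choose the new entries uniformly at random. Goodness does not depend on
them. Fix one of the at most $Q^t$ good selections $\sigma$. The good
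selections $\sigma'$ are of three kinds.

First, $\sigma'$ may use a different set of rows. Then
$\varphi(\sigma)+\varphi(\sigma')$ is the sum of the offsets of between
$1$ and $2t$ distinct rows of ${\cal G}_a$, plus a term independent of
$B_a$. It vanishes with probability $2^{-tk}$. There are at most
$Q^t\le2^{tk}$ such $\sigma'$.

Second, $\sigma'$ may use the same rows, in such a way that some row gets
an addition between its time in $\sigma$ and its time in $\sigma'$. Then
$\varphi(\sigma)+\varphi(\sigma')$ is the sum of all vectors added to the
rows of $\sigma$ between their two times. Since $\sigma$ is good, these
come from distinct donors in ${\cal G}_{a-1}$, at least one and at most
$T^2$. On $K_a$, each such vector is the offset of its donor plus a term
independent of the new entries. So the sum vanishes with probability at
most $2^{-|K_a|}$. There are at most $t!$ such $\sigma'$, and
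$t!\le2^{|K_a|}$ by Eq.~(\ref{eqK}).

Third, $\sigma'$ may use the same rows with no such addition. There are
at most $\tau^t$ such $\sigma'$.

The expected number of pairs with equal values, summed over all classes,
is thus at most $2^\gamma Q^t(2+\tau^t)$. This is at most $(4\tau Q)^t$,
because $t\ge L^{3/2}$. \hfill$\square$

We fix the new entries in this way. The bound of Lemma~\ref{lemcoll}
remains true when some offers have already been taken, and this allows
us to serve the rows in batches. Below, $m_r$ is restricted to
$J_{a+1}$.

\begin{lemma}
\label{lembatch}
Consider a batch of at most $p^{9/10}$ rows from one class of
${\cal G}_{a+1}$. For $l=1,\ldots,t$, let ${\cal L}_l$ be a list of at
least $\theta Q$ usable rows of ${\cal G}_a$ that offer at time $s_l$,
where $\theta\ge L^{-2}$. Then there is a subspace
$U\subset\mathbb{Z}_2^{tk}$ with
\begin{equation}
\label{eqdim}
 \dim U\le t\log\frac{4\tau p}{\theta^2Q}+O(L),
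\end{equation}
such that all but a fraction $L^{-3}$ of the rows $r$ of the batch can be
given good selections
$\sigma_r\in{\cal L}_1\times\cdots\times{\cal L}_t$ with
$m_r+\varphi(\sigma_r)\in U$, no two of which use the same row at the
same time.
\end{lemma}

{\bf Proof:}
A row has at most $T$ donors, and each donor is added to at most $T$
rows. Hence a random element of the product of the lists fails to be good
with probability at most $t^2(T^2+1)/(\theta Q)\le1/2$. Let $\mu$ be the
uniform distribution on the good elements. Under $\mu$, a given row
occurs in a given position with probability at most $2/(\theta Q)$. By
Lemma~\ref{lemcoll}, two independent samples from $\mu$ have equal
values with probability at most
\[
 \kappa=4\Big(\frac{4\tau}{\theta^2Q}\Big)^t.
\]

Let $h$ be the largest integer with $2^h\kappa\le p^{-4}$. It is positive
for large $p$. By the leftover hash lemma \cite{ILL}, for a uniformly
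random linear map $F:\mathbb{Z}_2^{tk}\to\mathbb{Z}_2^h$, the expected
statistical distance of $F\varphi(\sigma)$ from the uniform distribution
is at most $\frac12\sqrt{2^h\kappa}$. Fix an $F$ for which this distance
is at most $p^{-2}$. This $F$ is onto, so its kernel has dimension
$tk-h$, which obeys the bound in Eq.~(\ref{eqdim}).

Next, label the rows of the batch by distinct nonzero vectors of
$\mathbb{Z}_2^{k+1}$. Let $\rho_r$ be the image of the label of $r$ under
one uniformly random linear map into $\mathbb{Z}_2^{tk}$. The $\rho_r$ are
uniform and pairwise independent. Let $U$ be spanned by the kernel of $F$
and the $\rho_r$. This adds at most $k+1$ dimensions. Given the $\rho_r$,
draw the $\sigma_r$ independently from $\mu$, conditioned on
\[
 F\varphi(\sigma_r)=F(m_r+\rho_r).
\]
Row $r$ fails if this condition cannot be met. Otherwise
$m_r+\varphi(\sigma_r)\in U$.

The right-hand side of the condition is uniform. So the $\sigma_r$ are
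pairwise independent, and each is within distance $p^{-2}$ of $\mu$. The
probability that $r$ fails, or uses the same row at the same time as
another member of the batch, is therefore at most
\[
 p^{-2}+p^{9/10}\Big(\frac{2t}{\theta Q}+2p^{-2}\Big)\le L^{-3}.
\]
We take an outcome in which the number of such rows is at most its
expectation, and discard them. \hfill$\square$

{\em Serving a generation.} Let $\eta_a=3(a-1)L^{-2}$. Assume
inductively that in each class of ${\cal G}_a$ at most a fraction
$\eta_a$ of the rows is not usable. This is true for $a=1$. Cut each class
of ${\cal G}_{a+1}$ into $\beta$ equal batches. In round $b=1,2,\ldots$ we
apply Lemma~\ref{lembatch} to the $b$-th batch of every class in turn,
with the offers not yet taken as lists.

At each time $s$ there are initially at least $(1-\eta_a)Q$ usable
offers, and a round takes at most $Q/\beta$ of them. Throughout round $b$
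we may therefore use
\[
 \theta=\theta_b=1-\eta_a-b/\beta.
\]
We stop when $\theta_b<L^{-2}$. In each class, the fraction of rows left
unserved is at most
\[
 \eta_a+L^{-2}+\beta^{-1}+L^{-3}\le\eta_{a+1},
\]
which completes the induction. Note that $\eta_g\le1/L$. No offer is taken
twice, and no row offers and receives at the same time. So the additions
at each time form a layer.

{\em The final correction.} After the $T$ layers, every row $r$ equals,
on its window and to the left of it, the sum of $y_r$ and a vector $u_r$
supported in the window. For a served row, $u_r$ lies in the space $U$ of
its batch. For any other row we let $U$ be the space of all vectors on
its window. The final correction adds $y_r+u_r$ to row $r$, which has the
required effect. It remains to bound its cost.

We first show that
\begin{equation}
\label{eqdebt}
 \sum_r\dim U=O(pT).
\end{equation}
By Eq.~(\ref{eqQ}), the generation ${\cal G}_1$ has at most $p/L$ rows.
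So $O(p/L)$ rows are unserved, and each contributes at most $Tk$.

Now let ${\cal G}_{a+1}$ have order $j$. Then $Q\ge Q_j$, so
$\log(p/Q)=O(j^2)$. Also $\log\tau=O(j)$. This includes $a=1$, where
$j=\gamma-1$ and $\log T=O(\gamma)$. The $\theta_b$ lie in $[L^{-2},1]$
with spacing $1/\beta$, so
\[
 \frac1\beta\sum_b\log\frac1{\theta_b}
 \le\frac{2\log L}{\beta}+\int_0^1\log\frac1\theta\,d\theta=O(1).
\]
By Eq.~(\ref{eqdim}), the served rows of this generation contribute
$O(2^jQ_j\,j^2T)$. By Eq.~(\ref{eqQ}), the sum over $j$ is $O(pT)$. This
proves Eq.~(\ref{eqdebt}).

Finally, write each $U$ as a direct sum of $O(1+\dim U/L)$ subspaces of
dimension at most $k/2$. Let the dictionary consist of all nonzero
vectors of these subspaces and all nonzero rows of the $B_a$, read as
forms in the column qubits. There are at most $p^{1/10+o(1)}$ spaces $U$,
and each vector has weight at most $Tk$. So the total weight is at most
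$p^{3/5+o(1)}$. Each $y_r$ is a sum of at most six dictionary vectors. By
Eq.~(\ref{eqdebt}), the $u_r$ together need $O(p+pT/L)$ dictionary
vectors. Lemma~\ref{lemcorr} now gives depth $O(T/L+L)=O(L)$ for both the
opening and the final correction. This completes the proof of
Theorem~\ref{throw}. \hfill$\square$

\section{Decompositions of Clifford operations without ancillas}
\label{secdec}

In this section, we derive the worst-case depth from
Theorem~\ref{throw}. There are two obstacles. The column qubits are
nearly idle in that theorem, and the row additions leave behind an
uncontrolled linear operation. The next lemma keeps almost all qubits
busy. The linear operation will then be absorbed into a part of the
circuit that is chosen later.

\begin{lemma}
\label{lembip}
Split $n$ qubits into sets $X$ and $Y$ of sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$, and let $Z$ have nonzero entries only between $X$ and
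$Y$. For some $R=R_X\oplus R_Y$, the operation $\Lambda(R)\Delta(Z)$ has
depth at most
\[
 d_0(n)=\frac{n}{2\log n}+O\Big(\frac{n}{\log^2n}\Big).
\]
The same holds for $\Delta(Z)\Lambda(R^{-1})$.
\end{lemma}

{\bf Proof:}
The second statement follows from the first by inverting the circuit.
Let $q=2\lfloor\sqrt n/4\rfloor$. Choose disjoint sets $A_1,A_3\subset X$
and $A_2,A_4\subset Y$ of $q^2$ qubits each, with indices taken modulo
$4$. The $O(n^{3/2})$ entries that involve one of the other $O(\sqrt n)$
qubits are cleared first, in depth $O(\sqrt n)$, by Lemma~\ref{lemcorr}.
Every remaining entry lies between some $A_i$ and $A_{i+1}$.

Cut each $A_i$ into $q$ slices of $q$ qubits. We proceed in steps
$b=1,\ldots,q$. After step $b$ there will be no nonzero entries between
$A_i$ and the first $b$ slices of $A_{i+1}$, for any $i$.

In step $b$, the slices of $A_i$ before the $b$-th form one {\em pool},
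and those after it form another. The two pools of $A_i$ apply
Theorem~\ref{throw} as row qubits, each with one half of slice $b$ of
$A_{i+1}$ as column qubits. Then they exchange these halves and apply the
theorem again. All eight pools work at the same time, on disjoint
qubits, and none changes the block that another is reducing. Last, we
clear the $4q^2$ entries between the $b$-th slices in depth $O(\log n)$,
by Lemma~\ref{lemcorr}.

The CNOT gates preserve the zeros obtained earlier. All rows of a pool in
$A_i$ vanish on the columns of $A_{i+1}$ that this pool has already
cleared or that lie in the first $b-1$ slices. The first $b-1$ slices of
$A_i$, whose entries with $A_{i-1}$ must remain zero, are mixed only with
each other.

A nonempty pool has size $p=(b-1)q$ or $p=(q-b)q$. With $\ell=\log q^2$ we
have $\log p\ge\ell/2$, and so
\[
 \frac1{\log p}\le\frac1\ell+\frac{2\log(q^2/p)}{\ell^2}.
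\]
The sum of $\log(q^2/p)$ over all steps and nonempty pools is $O(q)$. By
Theorem~\ref{throw}, the $q$ steps have total depth
$2q^2/\ell+O(q^2/\ell^2+q\ell^2)$. Since $2q^2\le n/2$ and
$\ell=\log n-O(1)$, the claim follows. \hfill$\square$

\begin{theorem}
\label{thmain}
Without ancillas, the worst-case depth on $n$ qubits is
\[
 \frac{c\,n}{\log n}+O\Big(\frac{n}{\log^2n}\Big),
\]
where $c=4$ for Clifford operations, $c=2$ for linear operations realized
with CNOT gates only, and $c=1$ for the preparation of stabilizer states
from $|0\rangle^{\otimes n}$. In the first two cases, the worst-case number
of two-qubit gates is $cn^2/(2\log n)+O(n^2/\log^2n)$.
\end{theorem}

{\bf Proof:}
The lower bounds follow from Lemma~\ref{lemcount}. The upper bounds on
the number of gates follow from those on the depth, because a layer has
at most $n/2$ gates.

We bound the depth by halving recursively, down to sets of bounded size.
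At level $i$ the sets have size within $1$ of $n/2^i$ and are treated in
parallel. One application of Lemma~\ref{lembip} per level costs
\[
 d_1(n)=\frac{n}{\log n}+O\Big(\frac{n}{\log^2n}\Big)
\]
in total. Indeed, for $i\le\frac12\log n$ we have
$1/(\log n-i)\le1/\log n+2i/\log^2n$, and the later levels contribute
$O(\sqrt n)$.

First, for every symmetric $Z$, some $\Lambda(R)\Delta(Z)$ has depth at
most $d_1(n)$. Write $Z=Z'+Z''$, where $Z'$ contains the entries between
the two halves, and realize $\Lambda(R')\Delta(Z')$ by
Lemma~\ref{lembip}. By Eq.~(\ref{eqconj}),
\[
 \Lambda(R')\Delta(Z)=\Delta(R'^{-T}Z''R'^{-1})\,\Lambda(R')\Delta(Z').
\]
The first factor on the right acts separately on the two halves. We
realize it recursively, followed by some linear operation.

Second, every $\Lambda(R)$ has depth at most $2d_1(n)+O(\log n)$. There
is a permutation matrix $\Pi$ such that
\[
 R=\Pi\begin{bmatrix}I&0\\M_1&I\end{bmatrix}
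 \begin{bmatrix}R_1&0\\0&R_2\end{bmatrix}
 \begin{bmatrix}I&M_2\\0&I\end{bmatrix}.
\]
A permutation is a product of two involutions, and so takes six layers
of CNOT gates \cite{MN}. Conjugated by Hadamard gates on its target half,
each triangular factor becomes an operation $\Delta(Z)$ as in
Lemma~\ref{lembip}. So we can realize each in depth $d_0(n)$, together
with a block diagonal linear operation on the side facing the middle
factor. By the last paragraph of Sec.~\ref{secspec}, this needs only CNOT
gates. We multiply the middle factor by the inverses of these two block
diagonal operations, and realize its two blocks recursively.

Third, take a Clifford operation in the form of Eq.~(\ref{eqnf1}). By the
first part we can realize some $\Lambda(R_2)\Delta(Z_2)$ in depth
$d_1(n)$. By inversion and conjugation with Hadamard gates, we can also
realize some $\Delta(Z_1)^T\Lambda(R_1)$ in this depth. Between them we
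place $\Lambda(R_1^{-1}RR_2^{-1})$. The total depth is
$4d_1(n)+O(\log n)$.

Finally, linear and diagonal operations fix $|0\rangle^{\otimes n}$. So the
circuit for $H\Delta(Z_1)^T\Lambda(R_1)$ alone prepares the same state as
$C$, up to a Pauli operation. \hfill$\square$

\section{Decompositions of Clifford operations with ancillas}
\label{secanc}

In this section, we determine the leading constant in the trade-off of
\cite{JST}.

\begin{theorem}
\label{thanc}
Uniformly for $n\le N\le n^2$,
\[
 D(n,N)=\frac{4n^2}{N\log N}
 \Big(1+O\Big(\frac{\log\log N}{\log N}\Big)\Big)+O(\log N).
\]
In particular, $D(n,N)=(4+o(1))n^2/(N\log N)$ for
$n\le N=o(n^2/\log^2n)$.
\end{theorem}

{\bf Proof:}
The lower bound is Lemma~\ref{lemcount}. In this proof $L=\log N$,
$m=N-n$ and $d=\lceil L^2\rceil$, and $\epsilon$ stands for any quantity
that is $O(\log L/L)$. If $m\le n/L$, we ignore the ancillas and use
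Theorem~\ref{thmain}. So let $m>n/L$, which gives
$\log m=(1-\epsilon)L$. By Eq.~(\ref{eqnf2}), it suffices to realize
$\Delta(Z)$ in depth $(1+\epsilon)n^2/(NL)+O(L)$.

First, we describe the work of the ancillas. Let
\[
 a=\lfloor\sqrt m/L\rfloor,\quad u=\lfloor a/L^5\rfloor,\quad
 q=\lfloor\log(u/L)\rfloor,
\]
so that $q=(1-\epsilon)L/2$. Consider an $a\times a$ tile of the strictly
upper triangular part of $Z$, viewed as a bilinear form. Following
\cite{Nec}, cut its rows into groups of size $u$ and its columns into
strips of width $q$, the last ones possibly smaller. Within one group and
one strip, pair off rows with equal entries. At most $2^q\le u/L$ rows
remain single. A pair $i,i'$ contributes one product $(x_i+x_{i'})f$,
where $f$ is the form given by the common entries. A single row
contributes a product $x_if$. Thus the tile is a sum of at most
$(1+\epsilon)a^2/L$ products, and their factors come from sets of total
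weight at most $3au\le3a^2/L^5$.

By Lemma~\ref{lemprod}(i), the ancillas can handle
$(1-\epsilon)mdL/(2a^2)$ tiles in one period of depth $d+O(L)$. These
contain $(1-\epsilon)mdL/2$ entries. For a last, incomplete period we
lower $d$ in proportion. Since $a\le n/L$, there are
$(1+\epsilon)n^2/(2a^2)$ tiles. The total depth is
$(1+\epsilon)n^2/(mL)+O(L)$, which proves the claim if $m\ge nL$.

Second, let $n/L<m<nL$. Now the data qubits must do their share. Put
$\lambda=\lceil L^3\rceil$ and form $2\lambda$ registers of
$w=\lfloor n/(2\lambda)\rfloor$ qubits, indexed modulo $2\lambda$. The
entries that involve the fewer than $2\lambda$ other qubits cost depth
$O(L^3)$, by Lemma~\ref{lemcorr}. Call registers $I$ and $I+\lambda$
partners. All entries within a pair of partners are left to the end, when
they cost depth at most $2w=O(n/L^3)$. Both costs are within the stated
error.

The remaining blocks lie between registers $I$ and $I+\delta$, with
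$1\le\delta<\lambda$. The ancillas take the blocks with
$\delta>(\lambda-1)n/N$. These have at most $(1+\epsilon)(m/N)n^2/2$
entries. As $a\le w/L$, they can be tiled with negligible waste, and they
need
\begin{equation}
\label{eqper}
 (1+\epsilon)\,n^2/(NLd)
\end{equation}
periods.

The other blocks give each register $I$ a matrix with $w$ rows and at
most $n^2/(2N)$ columns. Cut the columns into strips of width
$q'=\lfloor\log(w/L^6)\rfloor=(1-\epsilon)L$. One register of each pair of
partners is active until its matrix is finished, and then the other one.
In one period an active register treats $d'=\lfloor d(1-2/L)\rfloor$
strips. This amounts to at most $d'$ products $x_rf$ for each of its
qubits $r$, with at most $d2^{q'}$ different forms $f$.

Load a form that occurs $e$ times on $\lceil e/d\rceil$ qubits of the
partner register. Including the qubits borrowed for loading, this takes
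at most
\[
 wd'/d+d(q'+1)2^{q'}\le w(1-1/L)
\]
qubits. So we can avoid the at most $\lambda dq'$ qubits that serve as
columns for some register in this period. By K\H{o}nig's theorem, $d$
layers of CZ gates between the partners produce all the products, after
which we unload. Because the loaded qubits did not start at zero, we also
get unwanted CZ gates between partners. These are known, and we cancel
them together with the entries left to the end. The number of periods is
again at most as in Eq.~(\ref{eqper}).

The two procedures can share their periods. We load the ancillas, load
the partner registers, run the two sets of $d$ layers side by side, and
unload in reverse order. A period has depth $d+O(L)$, so the total depth
is $(1+\epsilon)n^2/(NL)$. \hfill$\square$

\section{Conclusion}

We have shown that the worst-case depth of Clifford operations without
ancillas meets the counting bound up to a factor $1+O(1/\log n)$, and
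that the same holds for CNOT circuits and stabilizer states. With
ancillas, the counting bound gives the correct leading term throughout
the range $N=o(n^2/\log^2n)$.

We have not determined the coefficient of $n/\log^2n$. For an operation
$\Delta(Z)$ on its own, where no linear operation can be absorbed, we do
not improve the remainder of \cite{Tam}. Moreover, Theorem~\ref{thmain}
is an existence result with large constants. Unlike \cite{Tam}, its proof
does not supply a polynomial-time synthesis algorithm.

\appendix*
\section{Two counting arguments}

First we prove Lemma~\ref{lemcount}. Absorb every one-qubit gate into the
next two-qubit gate on its qubit, or move it to the end. Up to phase
there are $24$ one-qubit and $11520$ two-qubit Clifford gates. If we pad a
layer with identity gates, there are at most
$N^{\lceil N/2\rceil}11520^{N/2}$ layers. So circuits of depth at most $d$
realize at most $24^N(cN)^{Nd/2}$ operations, for an absolute constant
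$c$. This gives the bound on the depth.

For the number of gates, put every gate in the earliest possible layer,
as in \cite{Chr}. A gate outside the first layer then shares a qubit with
the preceding layer. We can specify a layer by marking one qubit of each
of its gates among the qubits used in the preceding layer (among all
qubits, for the first layer), and by giving a partner and a gate for each
mark. A circuit with $E$ gates is thus described by $N+2E$ bits, $E$
choices among at most $11520N$, and the final one-qubit gates. This gives
the second bound. \hfill$\square$

Second, we find the vectors $\Gamma_r$ of Sec.~\ref{secrow}. Let each be
the sum of six independent, uniformly random unit vectors of
$\mathbb{Z}_2^\nu$. For $e$ given rows, the sum of the $\Gamma_r$ vanishes
only if the $6e$ unit vectors can be matched in equal pairs. This has
probability at most $(6e/\nu)^{3e}$. The probability of a linear
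dependence among at most $T^2$ rows is therefore at most
\[
 \sum_{e=1}^{T^2}p^e(6e/\nu)^{3e}
 \le\sum_{e\ge1}\big(216\,T^6p^{-1/2}\big)^e,
\]
which is less than $1$ for large $p$. \hfill$\square$

\end{document}
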